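\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EL}{\mathsf{EL}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\f}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[A short proof of the reactive spectral gap]{A short proof of the explicit spectral gap for the\\ linearized Boltzmann operator of a reactive mixture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondesan and Tang showed that the linearized Boltzmann operator of a reacting four-species mixture with cutoff hard potentials has an explicit spectral gap. We give a short and self-contained proof of their theorem. It quotes no spectral gap for inert gases, and it needs neither estimates on the chemical collision frequencies nor orthonormal bases of the null spaces. The constant obtained is proportional to the total concentration and does not depend on the composition of the mixture.
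\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent The subject of this paper is the coercivity of the linearized Boltzmann operator of a gas whose four species collide elastically and undergo the reversible reaction
\begin{equation}\label{eq:reaction}
\mathcal{S}_1+\mathcal{S}_2\leftrightharpoons\mathcal{S}_3+\mathcal{S}_4 .
\end{equation}
An explicit coercivity constant bounds from below the rate at which small perturbations of the chemical equilibrium relax.

\smallskip
For a single species with cutoff hard potentials, Grad \cite{Gra} obtained a spectral gap by a compactness argument, which gives no value for it. The spectrum for Maxwell molecules was computed by Wang Chang and Uhlenbeck \cite{WanUhl} and by Bobylev \cite{Bob}. Baranger and Mouhot \cite{BarMou} reduced hard potentials to this case by inserting intermediate collisions. Mouhot \cite{Mou} then combined their result with Grad's bounds to reach the norm weighted by the collision frequency.

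\smallskip
The single-species estimate was carried over to inert mixtures by Daus, J\"ungel, Mouhot and Zamponi \cite{DauJunMouZam} for equal masses, and by Briant and Daus \cite{BriDau} for arbitrary ones. For reacting mixtures, compactness results can be found in \cite{Ber}, and the explicit estimate is due to Bondesan and Tang \cite{BonTan}. Their proof starts from the theorem of \cite{BriDau}, and so rests on the whole chain above. It goes on with two-sided bounds on the chemical collision frequencies, an absorption argument with two free parameters, and a Gram--Schmidt computation comparing the projections onto the elastic and reactive null spaces.

\smallskip
Our aim is to prove the theorem of \cite{BonTan} directly. We keep from that work the principle that elastic collisions control every non-equilibrium direction except one, which is left to the reaction. This last direction can be taken to be the density of a single species, and one application of the Cauchy--Schwarz inequality controls it. For a reader who grants \cite{BriDau}, this is the entire proof (Remark \ref{rem:shortcut}). We also prove the elastic estimates that we need, by an argument that treats like and unlike particles in the same way. Doing so yields a constant that depends on the concentrations only through their sum.

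\smallskip
Several ideas are borrowed. The reduction to a constant kernel is the strategy of \cite{BarMou}, and recovering the weight from the unweighted gap is that of \cite{Mou}, although we use neither intermediate collisions nor Grad's bounds. Setting aside the collisions with a small kernel is a known device for entropy dissipation estimates \cite{TosVil,Wen}. Formula \eqref{eq:Bobylev} is a two-species form of Bobylev's identity \cite{Bob} (see \cite{Kar} for a recent account in Hermite variables), and we exploit it through a supremum, as is done with Fourier metrics \cite{GabTosWen}.

\medskip
Section 2 recalls the model and its Dirichlet form. Section 3 states the theorem and outlines the argument. The proof occupies Section 4, and Section 5 contains some closing comments.

\section{The reactive kinetic model}

\noindent We use the model of Rossani and Spiga \cite{RosSpi} under the hypotheses of \cite{BonTan}. The species $\mathcal{S}_i$ has mass $m_i>0$ and binding energy $E_i$, with
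\[
m_1+m_2=m_3+m_4,\qquad E_0:=E_3+E_4-E_1-E_2\geq0 .
\]
The reduced masses are $m_{ij}=m_im_j/(m_i+m_j)$.

\medskip
\noindent\textbf{The collision operators.} An encounter $\mathcal{S}_i+\mathcal{S}_j\to\mathcal{S}_k+\mathcal{S}_l$ with parameter $\sigma\in\Sf$ turns the velocities $v,v_*$ into
\[
v'=\frac{m_iv+m_jv_*}{m_i+m_j}+\frac{m_l}{m_k+m_l}\,g'\sigma,\qquad
v_*'=\frac{m_iv+m_jv_*}{m_i+m_j}-\frac{m_k}{m_k+m_l}\,g'\sigma,
\]
where $g=|v-v_*|$ and $m_{kl}(g')^2=m_{ij}g^2-2(E_k+E_l-E_i-E_j)$. We set $\cos\theta=\sigma\cdot(v-v_*)/g$. The encounter is elastic if $(k,l)=(i,j)$. It is reactive if $(i,j,k,l)$ is one of $(1,2,3,4)$, $(2,1,4,3)$, $(3,4,1,2)$, $(4,3,2,1)$. The collision operator is $\mathbf{Q}=\mathbf{Q}^\EL+\mathbf{Q}^\CH$, with
\begin{align*}
Q_i^\EL(\mathbf{F},\mathbf{F})&=\sum_{j=1}^4\int_{\R^3\times\Sf}B_{ij}\big[F_i(v')F_j(v_*')-F_i(v)F_j(v_*)\big]\dd v_*\dd\sigma,\\
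Q_i^\CH(\mathbf{F},\mathbf{F})&=\int_{\R^3\times\Sf}B_{ij}^{kl}\Big[\Big(\frac{m_{ij}}{m_{kl}}\Big)^3F_k(v')F_l(v_*')-F_i(v)F_j(v_*)\Big]\dd v_*\dd\sigma .
\end{align*}
The second line uses the reactive quadruple that begins with $i$. The kernel $B_{ij}^{kl}$ is zero below the energy threshold, that is, when $g'$ is not real.

\medskip
\noindent\textbf{Assumptions on the cross-sections.} Fix $\gamma\in[0,1]$. In condensed form, the hypotheses (EL1)--(EL4) and (CH1)--(CH4) of \cite{BonTan} are the following.
\begin{enumerate}[leftmargin=1.5cm]
\item[(EL)] $B_{ij}=B_{ji}=C_{ij}\,g^\gamma\,b_{ij}(\cos\theta)$, where $C_{ij}>0$ and $0<b_{ij}(\cos\theta)\leq C|\cos\theta\sin\theta|$ for a.e.\ $\theta$. Also, $\inf_{\sigma_1,\sigma_2}\int_{\Sf}\min\{b_{ii}(\sigma_1\cdot\sigma),b_{ii}(\sigma_2\cdot\sigma)\}\dd\sigma>0$.
\item[(CH)] Above the threshold, $B_{ij}^{kl}=B_{ji}^{lk}=C_{ij}^{kl}\,(g')^{\frac{\gamma+1}{2}}g^{\frac{\gamma-1}{2}}\,b_{ij}^{kl}(\cos\theta)$, where $C_{ij}^{kl}m_{ij}^2=C_{kl}^{ij}m_{kl}^2>0$, $b_{ij}^{kl}=b_{kl}^{ij}$ and $0<b_{ij}^{kl}(\cos\theta)\leq C|\cos\theta\sin\theta|$ for a.e.\ $\theta$.
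\end{enumerate}

\medskip
\noindent\textbf{Linearized setting.} The normalized global equilibrium is $\mu_i(v)=c_i\,(m_i/2\pi)^{3/2}e^{-m_i|v|^2/2}$. The concentrations $c_i>0$ have sum $c_\infty$ and obey the mass action law\footnote{This is the form given in the introduction of \cite{BonTan}, and the one for which $\mathbf{Q}(\boldsymbol\mu,\boldsymbol\mu)=0$.}
\begin{equation}\label{eq:MAL}
c_1c_2=\Lambda\,c_3c_4,\qquad \Lambda=\Big(\frac{m_{12}}{m_{34}}\Big)^{3/2}e^{E_0}.
\end{equation}
Let $\mathbf{L}$ be the linearization of $\mathbf{Q}$ at $\boldsymbol\mu$. We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
\[
\norm{\f}_\gamma^2=\sum_{i=1}^4\int_{\R^3}f_i^2\,\langle v\rangle^\gamma\mu_i^{-1}\dd v .
\]
Thus $\norm{\cdot}_0$ is the norm of $L^2(\R^3,\boldsymbol\mu^{-1/2})$, whose scalar product we denote by $\langle\cdot,\cdot\rangle_0$. Put
\[
\Delta_{ij}^{kl}\f=\frac{f_k}{\mu_k}(v')+\frac{f_l}{\mu_l}(v_*')-\frac{f_i}{\mu_i}(v)-\frac{f_j}{\mu_j}(v_*).
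\]
The usual exchange of incoming and outgoing velocities (see \cite{RosSpi} and \cite[Section 3]{BonTan}) gives $\langle\mathbf{L}(\f),\f\rangle_0=-\D(\f)$, where
\begin{equation}\label{eq:Dirichlet}
\begin{split}
\D(\f)={}&\frac14\sum_{i,j=1}^4\int_{\R^6\times\Sf}B_{ij}\,\mu_i(v)\mu_j(v_*)\big(\Delta_{ij}^{ij}\f\big)^2\dd v\dd v_*\dd\sigma\\
&+\int_{\R^6\times\Sf}B_{12}^{34}\,\mu_1(v)\mu_2(v_*)\big(\Delta_{12}^{34}\f\big)^2\dd v\dd v_*\dd\sigma .
\end{split}
\end{equation}
For the reactive term, this exchange rests on the identities $\mu_1(v)\mu_2(v_*)=(m_{12}/m_{34})^3\mu_3(v')\mu_4(v_*')$ and $B_{12}^{34}\,g^2\dd g=(m_{34}/m_{12})^3B_{34}^{12}\,(g')^2\dd g'$, which follow from \eqref{eq:MAL} and (CH). Formula \eqref{eq:Dirichlet} defines $\D(\f)\in[0,+\infty]$ whenever $\norm{\f}_0<\infty$, and it fixes the meaning of $\langle\mathbf{L}(\f),\f\rangle_0$ outside the domain of $\mathbf{L}$.

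\section{Main result}

\noindent\textbf{Notations.} Let $\mathcal{N}$ be the space of all $\f$ of the form
\begin{equation}\label{eq:N}
f_i=\Big(n_i+m_i\,u\cdot v+e\,\frac{m_i|v|^2}{2}\Big)\mu_i,\qquad n_3+n_4-n_1-n_2=eE_0,
\end{equation}
with $n_i,e\in\R$ and $u\in\R^3$. Let $\Pi$ be the orthogonal projection onto $\mathcal{N}$ for $\langle\cdot,\cdot\rangle_0$. By conservation of momentum and total energy, every $\Delta_{ij}^{kl}$ vanishes on $\mathcal{N}$. Hence $\mathcal{N}\subset\Ker\mathbf{L}$, and adding an element of $\mathcal{N}$ to $\f$ changes neither $\D(\f)$ nor $\f-\Pi\f$.

\smallskip
The estimate involves three numbers, none of which depends on the concentrations. The first two are
\begin{gather*}
\alpha=\min_{i,j}\frac{m_im_j}{(m_i+m_j)^2}\in\Big(0,\frac14\Big],\\
p=\frac1{\sqrt{2\pi}}\int_{2\sqrt{E_0}}^\infty\int_0^\pi\min\Big\{1,B_{12}^{34}\Big(\frac{r}{\sqrt{m_{12}}},\cos\theta\Big)\Big\}\,r^2e^{-r^2/2}\sin\theta\dd\theta\dd r\in(0,1].
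\end{gather*}
The third is any $\beta\in(0,1]$ such that, for all $i,j$,
\begin{equation}\label{eq:beta}
\frac12\int_{[0,\pi]\setminus\Theta_{ij}}\sin\theta\dd\theta\leq\frac{\alpha}{24},\qquad\text{where }\ \Theta_{ij}=\big\{\theta:\ C_{ij}m_{ij}^{-\gamma/2}b_{ij}(\cos\theta)\geq\beta\big\}.
\end{equation}
Such a $\beta$ exists because $b_{ij}>0$ almost everywhere.

\medskip
\noindent\textbf{Statement of the result and strategy of the proof.} The following is \cite[Theorem 2]{BonTan}, with a new value of the constant.

\begin{theorem}\label{thm:main}
Assume {\normalfont(EL)} and {\normalfont(CH)}. Then $\Ker\mathbf{L}=\mathcal{N}$ and, for every $\f\in L^2(\R^3,\boldsymbol\mu^{-1/2})$,
\begin{equation}\label{eq:SG}
\langle\mathbf{L}(\f),\f\rangle_0\leq-\lambda\norm{\f-\Pi\f}_\gamma^2,
\end{equation}
where
\[
\lambda=\frac{\alpha^3\beta\,p}{2\cdot10^4}\,\min\{1,\Lambda\}\,\min\{1,m_1,\dots,m_4\}^{\gamma/2}\;c_\infty .
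\]
In particular, $\lambda$ is determined by $\gamma$, $c_\infty$, the masses, $E_0$ and the collision kernels.
\end{theorem}

Subtracting an element of $\mathcal{N}$, we can remove the velocity and temperature modes of the most abundant species, together with the density modes of all species but the rarest. Elastic collisions with the most abundant species then control everything except the remaining density, and the reaction controls that density. This gives the unweighted estimate. The weight is recovered from the fact that a fast particle shares its energy with its partner in a fixed proportion of its collisions.

\begin{remark}
The formula for $\lambda$ reached at the end of the proof in \cite{BonTan} contains the factor $\int(1+|v|^\gamma)\mu_1\dd v$, and so involves the individual concentration $c_1$. Ours involves only $c_\infty$. The linear dependence on $c_\infty$ is the right one, because multiplying all the $c_i$ by a constant multiplies $\mathbf{L}$ by that constant.
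\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\noindent\textbf{Preliminaries on collisions in Gaussian variables.} Let $X,X_*$ be standard Gaussian vectors in $\R^3$ and let $\sigma$ be uniform on $\Sf$, all three independent. For $\varphi:\R^3\to\R$ we write $\norm{\varphi}^2=\E\,\varphi(X)^2$. Means and orthogonality of such functions refer to the law of $X$.

Fix two species $i,j$, possibly equal, and set $a=m_i/(m_i+m_j)$ and $a_*=1-a$. Both $a$ and $a_*$ are at least $aa_*\geq\alpha$. We identify $X=\sqrt{m_i}\,v$ and $X_*=\sqrt{m_j}\,v_*$. Then
\[
Z=\sqrt a\,X+\sqrt{a_*}\,X_*,\qquad W=\sqrt{a_*}\,X-\sqrt a\,X_*=\sqrt{m_{ij}}\,(v-v_*)
\]
are independent standard Gaussian vectors, and the elastic collision rule becomes
\begin{equation}\label{eq:rule}
X'=\sqrt a\,Z+\sqrt{a_*}\,|W|\sigma,\qquad X_*'=\sqrt{a_*}\,Z-\sqrt a\,|W|\sigma .
\end{equation}
The angle $\theta$ between $W$ and $\sigma$ is independent of $(X,X_*)$, and $\cos\theta$ is uniform on $[-1,1]$. By \eqref{eq:beta},
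\begin{equation}\label{eq:Theta}
\Prob(\theta\notin\Theta_{ij})\leq\frac{\alpha}{24},\qquad\text{and}\qquad B_{ij}\geq\beta|W|^\gamma\ \text{ when }\theta\in\Theta_{ij}.
\end{equation}
Swapping $W/|W|$ with $\sigma$ preserves the probability law, fixes $|W|$ and $\theta$, and exchanges $(X,X_*)$ with $(X',X_*')$. We call this \emph{reversibility}. In particular, $X'$ and $X_*'$ are independent standard Gaussian vectors.

For two functions $\varphi,\psi$ of finite norm, we put
\[
\Delta=\varphi(X')+\psi(X_*')-\varphi(X)-\psi(X_*),\qquad \D_{ij}(\varphi,\psi)=\E\big[B_{ij}\Delta^2\big].
\]
To $\f$ we associate the functions $h_i(x)=(f_i/\mu_i)(x/\sqrt{m_i})$. Then $\norm{\f}_0^2=\sum_ic_i\norm{h_i}^2$. Dropping the factors $\pi$ and $4\pi$ that come from the area of $\Sf$, we get from \eqref{eq:Dirichlet}
\begin{equation}\label{eq:split}
\D(\f)\geq\sum_{i,j=1}^4c_ic_j\,\D_{ij}(h_i,h_j)+c_1c_2\,\D^\CH,\qquad \D^\CH:=\E\big[B_{12}^{34}(\Delta_{12}^{34}\f)^2\big].
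\end{equation}

We begin with the case of a constant kernel.

\begin{lemma}\label{lem:Maxwell}
Let $\varphi,\psi$ have mean zero and finite norm, and let $\psi$ be orthogonal to $x_1,x_2,x_3$ and $|x|^2-3$. Then, with $N=\norm{\varphi}^2+\norm{\psi}^2$,
\[
\E\,\Delta^2\geq\frac43\,aa_*N .
\]
\end{lemma}

\begin{proof}
Let $G'=\varphi(X')+\psi(X_*')$, and define a bounded operator on pairs of functions by
\[
T(\varphi,\psi)=\big(\E[G'\mid X=\cdot\,],\ \E[G'\mid X_*=\cdot\,]\big).
\]
By reversibility, $T$ is self-adjoint and $\E\,\Delta^2=2N-2q$, where $q=\langle T(\varphi,\psi),(\varphi,\psi)\rangle$. We must show that $q\leq(1-\frac23aa_*)N$.

The transform $\widehat\varphi(\xi)=\E\,\varphi(X+\xi)$ is injective and sends each Hermite polynomial to its leading monomial. It therefore maps the span $\mathcal{H}_n$ of the Hermite polynomials of degree $n$ onto the homogeneous polynomials of degree $n$. Realize $\sigma$ as $RW/|W|$, where $R$ is a uniform random rotation independent of $(X,X_*)$. For fixed $R$, the rule \eqref{eq:rule} is an orthogonal linear map of $\R^6$, so it preserves the Gaussian law. With $\eta=\sqrt{aa_*}\,(\xi-R\xi)$, it sends $(\xi,0)$ to $(a\xi+a_*R\xi,\ \eta)$ and $(0,\xi)$ to $(\eta,\ a_*\xi+aR\xi)$. The transforms of the two components of $T(\varphi,\psi)$ are thus
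\begin{equation}\label{eq:Bobylev}
\E\big[\widehat\varphi(a\xi+a_*R\xi)+\widehat\psi(\eta)\big]\qquad\text{and}\qquad\E\big[\widehat\psi(a_*\xi+aR\xi)+\widehat\varphi(\eta)\big].
\end{equation}
Hence $T$ preserves each $\mathcal{H}_n\times\mathcal{H}_n$. For $n=2$ it also preserves the pairs of multiples of $|x|^2-3$ and the pairs of harmonic polynomials. These subspaces are mutually orthogonal, so we may treat them one at a time.

\smallskip
\emph{Degrees $1$ and $2$.} For linear functions and for multiples of $|x|^2-3$, the hypothesis forces $\psi=0$. Then \eqref{eq:Bobylev} gives $q=aN$ and $q=(a^2+a_*^2)N$ respectively. For harmonic polynomials of degree $2$, the mean value property in \eqref{eq:Bobylev} gives $q=\norm{a\varphi+a_*\psi}^2\leq(a^2+a_*^2)N$. In all three cases $q\leq(1-aa_*)N$.

\smallskip
\emph{Degrees $n\geq3$.} Let $(\varphi,\psi)$ be an eigenvector of $T$ in the finite-dimensional space $\mathcal{H}_n\times\mathcal{H}_n$, with eigenvalue $\tau$. Normalize it so that the maximum of $\max\{|\widehat\varphi|,|\widehat\psi|\}$ on $\Sf$ equals $1$, and let $\xi\in\Sf$ attain this maximum. The variable $y=(1-\xi\cdot R\xi)/2$ is uniform on $[0,1]$, and
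\[
s:=|\eta|^2=4aa_*y\leq y,\qquad |a\xi+a_*R\xi|^2=|a_*\xi+aR\xi|^2=1-s .
\]
Using \eqref{eq:Bobylev}, homogeneity and the inequality $z^{3/2}\leq z-\frac12z(1-z)$ for $z\in[0,1]$, we find
\[
|\tau|\leq\E\big[(1-s)^{3/2}+s^{3/2}\big]\leq1-\E\big[s(1-s)\big]\leq1-4aa_*\,\E\big[y(1-y)\big]=1-\frac23\,aa_* .
\]
Since $T$ is self-adjoint, this is the required bound on $\mathcal{H}_n\times\mathcal{H}_n$.
\end{proof}

\medskip
\noindent\textbf{Step 1 -- From the constant kernel to the elastic kernels.} Let $\varphi,\psi$ be as in Lemma \ref{lem:Maxwell}, and consider the event $A=\{\theta\notin\Theta_{ij}\}\cup\{|W|<\alpha/2\}$. Outside $A$ we have $B_{ij}\geq\alpha\beta/2$, by \eqref{eq:Theta}. Given $X$, or given $X_*$, the vector $W$ has a density bounded by $(2\pi\alpha)^{-3/2}$. So the conditional probability of $A$ is at most
\[
\frac{\alpha}{24}+\frac{4\pi}{3}\Big(\frac\alpha2\Big)^3(2\pi\alpha)^{-3/2}\leq\frac{\alpha}{12}.
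\]
By reversibility, the same holds given $X'$ or given $X_*'$. Bounding $\Delta^2$ by four times the sum of the squares of its terms, we get $\E[\Delta^2\one_A]\leq4\cdot\frac{\alpha}{12}\cdot2N=\frac23\alpha N$. Lemma \ref{lem:Maxwell} now gives $\frac43\alpha N\leq\frac{2}{\alpha\beta}\D_{ij}(\varphi,\psi)+\frac23\alpha N$, that is,
\begin{equation}\label{eq:elastic}
\norm{\varphi}^2+\norm{\psi}^2\leq\frac{3}{\alpha^2\beta}\,\D_{ij}(\varphi,\psi).
\end{equation}

\medskip
\noindent\textbf{Step 2 -- Control of one density by the reaction.} We claim that, for every $\f$, every species $k$ and every $t\in\R$,
\begin{equation}\label{eq:reactive}
p\,t^2\leq5\,\D^\CH+10\sum_{i=1}^4\|\tilde h_i\|^2,\qquad\text{where }\ \tilde h_i=h_i-t\,\delta_{ik}.
\end{equation}
Take $(i,j)=(1,2)$ and $r=|W|$. The rescaled velocities $Y=\sqrt{m_3}\,v'$ and $Y_*=\sqrt{m_4}\,v_*'$ of the products are given by \eqref{eq:rule}, with $a$ replaced by $m_3/(m_3+m_4)$, $a_*$ by $m_4/(m_3+m_4)$, and $|W|$ by $r'=(r^2-2E_0)^{1/2}$. When $r^2>4E_0$ we have $r\leq\sqrt2\,r'$, and therefore
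\[
r^2e^{-r^2/2}\dd r=\frac{r}{r'}\,e^{-E_0}\,(r')^2e^{-(r')^2/2}\dd r'\leq2\,(r')^2e^{-(r')^2/2}\dd r' .
\]
So, restricted to this event, the law of each of $X,X_*,Y,Y_*$ is at most twice the standard Gaussian law. On the same event,
\[
\pm t=\Delta_{12}^{34}\f-\tilde h_3(Y)-\tilde h_4(Y_*)+\tilde h_1(X)+\tilde h_2(X_*).
\]
Bound $t^2$ by five times the sum of the five squares, multiply by $\min\{1,B_{12}^{34}\}\one_{\{r^2>4E_0\}}$, whose expectation is $p$, and integrate. This proves \eqref{eq:reactive}.

\medskip
\noindent\textbf{Step 3 -- The unweighted estimate.} Choose $j$ with $c_j$ largest and $k$ with $c_k$ smallest, so that $c_j\geq c_\infty/4$. Of the two products $c_1c_2$ and $c_3c_4$, the one containing $c_j$ is at least $c_jc_k$. With $\Lambda_0=\min\{1,\Lambda\}$, the mass action law \eqref{eq:MAL} thus gives
\begin{equation}\label{eq:conc}
c_1c_2\geq\frac{\Lambda_0}{4}\,c_\infty c_k .
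\end{equation}

We now subtract from $\f$ an element \eqref{eq:N} of $\mathcal{N}$. Choose $u$ and $e$ so that $h_j$ becomes orthogonal to $x_1,x_2,x_3$ and $|x|^2-3$. Then choose the $n_i$ with $i\neq k$ so that these $h_i$ have mean zero. The constraint in \eqref{eq:N} determines $n_k$. Let $t$ be the mean of $h_k$ after this subtraction. All the $\tilde h_i=h_i-t\delta_{ik}$ have mean zero, and
\[
\norm{\f-\Pi\f}_0^2\leq\norm{\f}_0^2=S+c_kt^2,\qquad S:=\sum_{i=1}^4c_i\|\tilde h_i\|^2 .
\]
Constants cancel in $\D_{ij}$, so \eqref{eq:elastic} applied to the pairs $(\tilde h_i,\tilde h_j)$, together with \eqref{eq:split}, gives
\[
S\leq\frac{3}{\alpha^2\beta}\sum_{i=1}^4c_i\,\D_{ij}(h_i,h_j)\leq\frac{12\,\D(\f)}{\alpha^2\beta\,c_\infty}.
\]
Next, multiply \eqref{eq:reactive} by $c_k$. Since $c_k\leq c_i$ for all $i$, \eqref{eq:split} and \eqref{eq:conc} give
\[
p\,c_kt^2\leq5c_k\D^\CH+10S\leq\frac{20\,\D(\f)}{\Lambda_0c_\infty}+10S .
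\]
As $p,\beta,\Lambda_0\leq1$ and $\alpha\leq1/4$, we conclude that
\begin{equation}\label{eq:unweighted}
\norm{\f-\Pi\f}_0^2\leq\frac{11S}{p}+\frac{20\,\D(\f)}{p\Lambda_0c_\infty}\leq\frac{134\,\D(\f)}{\alpha^2\beta\,p\,\Lambda_0\,c_\infty}.
\end{equation}
In particular, $\Ker\mathbf{L}=\mathcal{N}$.

\medskip
\noindent\textbf{Step 4 -- Recovering the weight.} We may assume that $\Pi\f=0$. For an elastic collision between any two species $i,j$, consider the event
\[
\Omega=\big\{X\cdot X_*\leq0,\ \ |\sigma\cdot Z|\leq|Z|/2,\ \ \theta\in\Theta_{ij}\big\}.
\]
The first condition has probability $1/2$ given $X$, and the second has probability $1/2$ given $(X,X_*)$. Hence $\Prob(\Omega\mid X)\geq\frac14-\frac{\alpha}{24}\geq\frac15$. On $\Omega$, the first condition gives $|W|^2\geq a_*|X|^2\geq\alpha|X|^2$. The second, inserted in \eqref{eq:rule}, gives
\[
|X'|^2\geq\frac12\big(a|Z|^2+a_*|W|^2\big)\geq\frac\alpha2\big(|X|^2+|X_*|^2\big)\geq\alpha^2|X|^2,
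\]
and likewise $|X_*'|^2\geq\alpha^2|X|^2$. In view of \eqref{eq:Theta}, it follows that
\begin{equation}\label{eq:share}
\alpha|X|^\gamma\one_\Omega\leq\min\big\{B_{ij}/\beta,\ |X|^\gamma,\ |X_*'|^\gamma,\ |X'|^\gamma\big\}.
\end{equation}
With $(\varphi,\psi)=(h_i,h_j)$ in the definition of $\Delta$, we have
\[
h_i(X)^2\leq4\big[\Delta^2+h_j(X_*)^2+h_i(X')^2+h_j(X_*')^2\big].
\]
Multiply this by $\alpha|X|^\gamma\one_\Omega$, and use the four bounds of \eqref{eq:share}, in order, on the four terms of the right-hand side. In each of the last three terms, the weight is then independent of the argument of $h_i$ or $h_j$. Since $\E|X|^\gamma\leq2$, we obtain
\[
\frac\alpha5\,\E\big[|X|^\gamma h_i(X)^2\big]\leq4\Big[\frac1\beta\,\D_{ij}(h_i,h_j)+2\norm{h_i}^2+4\norm{h_j}^2\Big].
\]
Multiply by $5c_ic_j/(\alpha c_\infty)$, sum over $i$ and $j$, and add $\norm{\f}_0^2$. By \eqref{eq:split} and \eqref{eq:unweighted},
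\[
\sum_{i=1}^4c_i\,\E\big[(1+|X|^\gamma)h_i(X)^2\big]\leq\frac{20\,\D(\f)}{\alpha\beta\,c_\infty}+\frac{121}{\alpha}\norm{\f}_0^2\leq\frac{2\cdot10^4\,\D(\f)}{\alpha^3\beta\,p\,\Lambda_0\,c_\infty}.
\]
Finally, $\min\{1,m_i\}^{\gamma/2}\langle v\rangle^\gamma\leq1+|\sqrt{m_i}\,v|^\gamma$, so the left-hand side is at least $\min\{1,m_1,\dots,m_4\}^{\gamma/2}\norm{\f}_\gamma^2$. This is \eqref{eq:SG}, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}\label{rem:shortcut}
The proof in \cite{BonTan} takes as given the estimate of \cite{BriDau}: the elastic part of $\D(\f)$ is at least $\lambda_\EL\norm{\f-\Pi^\EL\f}_\gamma^2$, where $\Pi^\EL$ projects onto the functions \eqref{eq:N} without the constraint. If we grant this too, Step 2 alone suffices. Let $\boldsymbol\phi=(\mu_1,0,0,0)$. After subtracting an element of $\mathcal{N}$, we have $\Pi^\EL\f=t\boldsymbol\phi$ for some $t$. Then \eqref{eq:reactive} with $k=1$ gives
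\[
p\,t^2\leq\Big(\frac{5}{c_1c_2}+\frac{10}{\lambda_\EL\min_ic_i}\Big)\D(\f).
\]
Since $\f-\Pi\f=(\f-\Pi^\EL\f)+t(\boldsymbol\phi-\Pi\boldsymbol\phi)$, the triangle inequality yields \eqref{eq:SG} with an explicit constant, which now depends on each $c_i$. Thus Step 2 and these lines replace all of \cite[Section 4]{BonTan}. Lemma \ref{lem:Maxwell} and Steps 1, 3 and 4 replace the appeal to \cite{BriDau} and to the works behind it, and they remove the dependence on the composition.
\end{remark}

\section{Conclusion}

\noindent We have derived the spectral gap estimate of \cite{BonTan} from one computation with Hermite polynomials and three applications of the Cauchy--Schwarz inequality, each on a suitable set of collisions. The resulting constant does not deteriorate when some species are present only in traces.

\smallskip
Once the Dirichlet form \eqref{eq:Dirichlet} is written, the argument uses only the lower bound \eqref{eq:Theta} on the elastic kernels and the positivity of $p$. The overlap condition on $b_{ii}$, the upper bounds on the angular parts and the exact shape of the reactive kernels play no further role. We have made no attempt to optimize the numerical factor or the power of $\alpha$, and the sharp dependence of the gap on the mass ratios is not addressed here.

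\end{document}
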